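# A direct proof of the maximal symmetry rank theorem for $\mathrm{Ric}_2>0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennard and Mouillé classified closed simply connected $2n$-manifolds with positive second intermediate Ricci curvature and an isometric $T^n$-action. We prove their theorem using second variation, a gradient flow, and a count of the leaves of a tree. The proof needs no connectedness lemma and no recognition theorem for spheres or projective spaces. It also improves their conclusion to equivariant diffeomorphism.

## 1. Introduction

Write $\kappa(v,w)=\langle R(v,w)w,v\rangle$. A Riemannian manifold of dimension at least three has $\mathrm{Ric}_2>0$ if, for each $w\ne0$, the quadratic form $\kappa(\cdot,w)$ has positive trace on every 2-plane in $w^\perp$.

**Theorem.** *Let $T=T^n$ act effectively and isometrically on a closed simply connected manifold $M^{2n}$ with $\mathrm{Ric}_2>0$. Then one of the following holds.*

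1. *$n\ge3$, and $M$ is equivariantly diffeomorphic to $S^{2n}$ or $\mathbb{CP}^n$ with a linear action.*
2. *$n=3$ and $\chi(M)=0$.*
3. *$n=2$, and $M$ is equivariantly diffeomorphic to $S^4$ with a linear action, or to an equivariant connected sum $\mathbb{CP}^2\#\cdots\#\mathbb{CP}^2$ with a linear action on each summand.*

**Previous results.** For positive sectional curvature the classification is due to Grove and Searle [GS], and its equivariant form to Galaz-García [Ga]. For $\mathrm{Ric}_2>0$, Mouillé [Mo] treated the case $n\neq3$, $b_2\le1$. Kennard and Mouillé [KM, Theorem A] proved the theorem above with the weaker conclusion "diffeomorphic to $S^{2n}$ or homeomorphic to $\mathbb{CP}^n$" in (1). They left the equivariant statement open.

Theirs is the only proof I know. It is an induction on dimension, and it rests on:

- Wilking's connectedness lemma [Wi], in the form with symmetry proved in [Mo], and his periodicity lemma;
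- the symmetry rank bound of [Mo] and Conner's Betti number inequalities;
- the recognition theorems of Montgomery–Yang and Fang–Rong;
- the classification of simply connected 6-manifolds.

The later work [KMN] also proceeds through connectedness and periodicity.

**What is new.** The proof below uses none of these results. We smooth the distance from a codimension-two fixed set $F$. The gradient flow then shows that the invariant 2-spheres outside $F$ form a tree. For $n\ge3$, counting shows that the tree is an arc or a star, and these give $S^{2n}$ and $\mathbb{CP}^n$ directly. The stronger conclusion in (1) needs no extra argument.

Apart from textbook facts, the only input is for $n=2$: a simply connected $T^2$-manifold of dimension four is determined by its labelled orbit polygon [OR]. This is also used in [KM]. Section 7, which is not part of the proof, shows that $\mathbb{CP}^2\#\mathbb{CP}^2$ really occurs in (3).

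**Credit.** The use of the distance from $F$ and the final gluing come from [GS]. Partially concave distance functions appear in Sha [Sh] and Wu [Wu]. Gaining a direction from the circle action is an idea of Wilking [Wi], and the smoothing method is Richberg's [Ri]. Graphs of invariant spheres are familiar from [GKM].

**Standard facts and terminology** (see [Br]). A component of the fixed set of a subtorus is closed, orientable, $T$-invariant, totally geodesic and even-dimensional. There are finitely many such components, and those of dimension at least three inherit $\mathrm{Ric}_2>0$. A torus acting on a closed manifold with $\chi\neq0$ has a fixed point. Since $T$ is connected, $M/T$ is simply connected [Br, II.6.3].

We use the following terms.

- A *vertex* is a fixed point of $T$.
- An *edge* is a two-dimensional fixed component of a subtorus of dimension $n-1$.
- A *facet* is a codimension-two fixed component of a circle subgroup that contains a vertex.

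Near a vertex the action is the coordinatewise action on $\mathbb C^n$, up to an automorphism of $T$. So each vertex lies on $n$ edges and $n$ facets, corresponding to the coordinate lines and hyperplanes. A faithful representation of $T^{n-1}$ has real dimension at least $2n-2$, so every one-dimensional orbit lies on a unique edge. An edge is a rotated sphere with two vertices or a torus with none. Let $\Gamma$ be the union of the edges.

## 2. A fixed point

The following lemma is due to Mouillé [Mo]. The first half of the proof is his adaptation of an argument of Berger and Sugahara.

**Lemma 1.** *If $n\ge4$, there is a vertex.*

*Proof.* We first find an orbit of dimension at most two. Suppose there is none. Choose a subtorus of maximal dimension that has fixed points, and let $N$ be one of its fixed components. On $N$, three Killing fields $Y,Z_1,Z_2$ of the action are pointwise independent. Put $\mathfrak z=\operatorname{span}(Z_1,Z_2)$ and minimize $|Y+Z|(x)$ over $(x,Z)\in N\times\mathfrak z$. After renaming $Y$, the minimum is at $(x,0)$.

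By first variation, $Y(x)^\perp\subset T_xN$ contains both $\mathfrak z(x)$ and the image of $\nabla Y$. Hence the vectors $v\in Y(x)^\perp$ with $\nabla_vY\in\mathfrak z(x)$ form a space of dimension at least two. For such $v$, write $\nabla_vY=-Z(x)$. Commuting Killing fields satisfy $\langle\nabla_vZ,Y\rangle=\langle\nabla_vY,Z\rangle$, so
$$0\le \frac{d^2}{ds^2}\Big|_{0}\,\tfrac12|Y+sZ|^2(\exp_x sv)=-\kappa(v,Y)-2|Z|^2 .$$
This contradicts $\mathrm{Ric}_2>0$.

Thus a subtorus $H$ of dimension $n-2$ fixes a point $x$. Split $T_xM$ into $n$ invariant planes. Their weights span a space of dimension $n-2$, so at most two are zero.

If none is zero, then $\{x\}$ is a fixed component of $H$, hence a vertex. If two are zero, $H$ has a four-dimensional fixed component. If exactly one is zero, the other $n-1$ weights lie on at least $n-2$ lines. Since $n-1<2(n-2)$, one of them is alone on its line, and the identity component of its kernel has a four-dimensional fixed component.

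A four-dimensional fixed component has positive Ricci curvature. By Myers' theorem and Poincaré duality it has $\chi=2+b_2>0$, so it contains a vertex. ∎

## 3. A partially concave function

In this section $M$ may be any closed connected even-dimensional manifold with $\mathrm{Ric}_2>0$ and an isometric action of a torus $T$. Let $X$ be a Killing field of the action, with flow $\Phi$, and let $F$ be a codimension-two component of its zero set. Put $\rho=d(F,\cdot)$, and let $W=\{\rho\ge\varepsilon\}$ be the complement of a thin open tube around $F$.

Call a smooth function *good at $x$* if its Hessian has negative trace on every 2-plane in $T_xM$ orthogonal to $X(x)$. When $X(x)=0$, this means every 2-plane. These planes form a closed subset of the Grassmann bundle, so goodness is an open condition. It is preserved by convex combinations.

**Proposition 2.** *On a neighbourhood of $W$ there is a $T$-invariant good function $f$ whose gradient points strictly into $W$ along $\partial W$.*

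*Proof.* Fix $\lambda>\operatorname{diam}(M)\cdot\max|\sec|$ and put $g=-e^{-\lambda\rho}$.

**Step 1. Near each $q\in W$ there is a smooth function $u_q\ge g$ that equals $g$ at $q$ and is good at $q$.**

Let $\gamma:[0,\ell]\to M$ be a shortest unit speed geodesic from $F$ to $q$. Along $\gamma$, the field $X$ is a Jacobi field orthogonal to $\dot\gamma$. It vanishes at $0$, and $X'(0)$ is nonzero and normal to $F$. Its zeros are simple, so $X=he$, where $e$ is a smooth unit field and $h$ is a smooth function with simple zeros. At a zero of $h$ we have $0=X''=h''e+2h'e'$, so $e'=0$ there. Hence $e'/h$ is smooth.

Consider the solutions of the linear equation
$$V'=-\psi X,\qquad \psi=\langle V,e'/h\rangle,\qquad V(0)\in T_{\gamma(0)}F=\{\dot\gamma(0),e(0)\}^\perp .$$
The quantities $\langle V,e\rangle$, $\langle V,\dot\gamma\rangle$ and $|V|$ are constant. So $V(0)\mapsto V(t)$ is an isometry onto $\{\dot\gamma(t),e(t)\}^\perp$. Each $w\in T_qM$ is therefore the end value of a unique field
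$$\hat w=V+\tfrac t\ell(\sigma\dot\gamma+\tau e),\qquad \sigma,\tau\in\mathbb R .$$
For small $w$, put $c(t)=\exp_{\gamma(t)}\hat w(t)$ and define the smooth function
$$u(\exp_qw)=\int_0^\ell|\dot c+\psi X(c)|\,dt .$$
This is the length of the curve $\Phi_{\Psi(t)}(c(t))$, where $\Psi'=\psi$ and $\Psi(\ell)=0$. That curve joins $F$ to $\exp_q w$. Hence $u\ge\rho$, with equality at $q$. First variation gives $du_q(w)=\sigma$.

Suppose $\tau=0$, and let $J(s)$ be the vector $\dot c+\psi X$ belonging to $sw$. At $s=0$,
$$J=\dot\gamma,\qquad D_sJ=\hat w'+\psi X=\tfrac\sigma\ell\dot\gamma,\qquad D_s^2J=R(\hat w,\dot\gamma)\hat w+2\psi\nabla_{\hat w}X .$$
Since $D_sJ$ is a multiple of $J$, we have $\partial_s^2|J|=\langle D_s^2J,\dot\gamma\rangle$. Also $\langle\nabla_{\hat w}X,\dot\gamma\rangle=-\langle X',\hat w\rangle=-\psi h^2$. Therefore
$$\operatorname{Hess}u(w,w)=-\int_0^\ell\big(\kappa(V,\dot\gamma)+2\psi^2h^2\big)\,dt\;\le\; B(V(\ell)):=-\int_0^\ell\kappa(V,\dot\gamma)\,dt .$$
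By $\mathrm{Ric}_2>0$, any two eigenvalues of the quadratic form $B$ have negative sum. Each is less than $\lambda$. So any two eigenvalues of the form $B-\lambda\sigma^2$ on $e(\ell)^\perp$ also have negative sum.

Put $u_q=-e^{-\lambda u}$. Its Hessian at $q$ is a positive multiple of $\operatorname{Hess}u-\lambda\,du^2$, so it has negative trace on every 2-plane in $e(\ell)^\perp$. If $X(q)\ne0$, we are done.

If $X(q)=0$, replace $u_q$ by
$$x\mapsto u_q\big(\Phi_{-K\,(Xu_q)(x)}(x)\big)=u_q(x)-K\,(Xu_q)(x)^2+O\big(d(q,x)^3\big).$$
This is still at least $g$, because $g$ is invariant. The gradient of $Xu_q$ at $q$ is a nonzero multiple of $X'(\ell)$, hence of $e(\ell)$. So the new term lowers the trace on exactly those planes that do not lie in $e(\ell)^\perp$. By compactness of the Grassmannian, the new function is good at $q$ for large $K$.

**Step 2. Smoothing.**

Add to $u_q$ a small positive multiple of $d(q,\cdot)^2$, restrict to a small closed ball $D_q$ about $q$, and subtract a sufficiently small positive constant. This gives a good function $v_q$ on $D_q$ with
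$$v_q(q)<g(q),\qquad v_q>g\ \text{ on }\partial D_q .$$
We can also arrange that $\nabla v_q$ points strictly into $W$ along $D_q\cap\partial W$. Indeed, if $q\in\partial W$ then $\nabla v_q=\nabla g$ at $q$, and otherwise we take $D_q$ disjoint from $\partial W$.

By compactness there are finitely many of these functions $v_i$, and a number $\delta>0$, with $\min_i v_i<g-\delta$ on an invariant neighbourhood of $W$. Let $\theta\ge0$ be a smooth convex function with zero set $(-\infty,0]$. Define $f(x)$ as the unique solution $y$ of
$$\sum_{i:\,x\in D_i}\theta\big(y-v_i(x)\big)=\theta(\delta).$$
Then $f\le\min_i v_i+\delta<g$. On the open set $\{y<g(x)\}$ the left side is smooth, because the $i$th term vanishes near $\partial D_i$. By the implicit function theorem, $f$ is smooth. Differentiating gives
$$\sum\theta_i'\,(df-dv_i)=0,\qquad \sum\theta_i'\,(\operatorname{Hess}f-\operatorname{Hess}v_i)=-\sum\theta_i''\,(df-dv_i)^2\le0,$$
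where $\theta_i'$ and $\theta_i''$ are evaluated at $f-v_i$. So $df$ is a convex combination of the $dv_i$, and $\operatorname{Hess}f$ is at most a convex combination of the $\operatorname{Hess}v_i$. Hence $f$ is good and its gradient points inward. Averaging over $T$ preserves both properties. ∎

**Corollary 3.** *Every component of the zero set of $X$ other than $F$ is a point.*

*Proof.* Such a component $N$ lies in $W$ and is totally geodesic and even-dimensional. At a minimum of $f|_N$, the Hessian of $f$ is nonnegative on $TN$. Since $f$ is good, $\dim N<2$. ∎

## 4. The tree

Return to the setting of the Theorem, and suppose there is a vertex. Let $F$ be a facet, fixed by a circle $C$ with generator $X$. Take $W$ and $f$ from Proposition 2. The action is effective, so $C$ acts simply transitively on each normal circle of $F$. Thus, equivariantly,
$$M=W\cup_{\partial W}(\partial W\times_CD^2).\tag{1}$$

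Call a closed invariant submanifold $E$ a *ridge* if, wherever $f$ is defined on $E$, its gradient is tangent to $E$ and its Hessian is negative definite on the normal space. Put $r_E=d(E,\cdot)$. For a ridge, Taylor's formula along normal geodesics gives
$$\langle\nabla f,\nabla r_E\rangle<0\quad\text{at all points of $W$ where $r_E$ is positive and sufficiently small.}\tag{2}$$
The normal spaces of an invariant submanifold are orthogonal to $X$. This yields two kinds of ridges.

*Every edge is a ridge.* Let $H$ be the subtorus fixing the edge. The gradient is $H$-fixed, hence tangent. Each eigenspace of the normal Hessian is a representation of $H$ with no nonzero fixed vector. It therefore contains a 2-plane, so its eigenvalue is negative.

*Every critical orbit outside $\Gamma$ is a ridge.* The orbit has dimension at least two, so it has a unit tangent vector $y\perp X$, and $\operatorname{Hess}f(y,y)=0$. For a unit normal vector $\nu$, goodness on the plane spanned by $y$ and $\nu$ gives $\operatorname{Hess}f(\nu,\nu)<0$.

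**Lemma 4.** *The graph $G=(\Gamma\cap W)/T$ is a tree, and all critical points of $f$ in $W$ lie on $\Gamma$.*

*Proof.* By (2), the critical orbits in $W\setminus\Gamma$ are isolated and do not accumulate on $\Gamma$. So there are finitely many. Let $A$ be their union with $\Gamma\cap W$. Then $A/T$ consists of $G$ and finitely many isolated points.

Let $U$ be the set of points of $W$ at distance less than $\delta$ from $\Gamma\cup A$. A finite graph is an absolute neighbourhood retract, so for small $\delta$ there is a retraction $U/T\to A/T$.

The forward flow $\varphi_t$ of $\nabla f$ preserves $W$ and $A$. By (2), it also preserves $U$ when $\delta$ is small. On $W\setminus U$ the norm $|\nabla f|$ has a positive lower bound, so $\varphi_t(W)\subset U$ for large $t$.

By (1), there is a retraction $M/T\to W/T$ that sends each normal disc of $F$ to the orbit containing its boundary circle. The composition
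$$A/T\hookrightarrow M/T\to W/T\xrightarrow{\ \varphi_t\ }U/T\to A/T$$
is induced by $\varphi_t$, so it is homotopic to the identity. Since $M/T$ is connected and simply connected, so is $A/T$. As $G$ is nonempty, both claims follow. ∎

An edge not contained in $F$ meets the tube around $F$ exactly in the normal discs at its vertices in $F$. This is because the subtorus fixing such an edge, together with $C$, generates $T$ whenever the edge meets the tube. Hence $G$ has one leaf for each vertex in $F$, and one node of degree $n$ for each other vertex.

**Lemma 5.** *If $n\ge3$, at most one vertex lies outside $F$.*

*Proof.* Let $a$ and $b$ be the numbers of vertices in $F$ and outside $F$. The tree has $a+b-1=(a+nb)/2$ arcs, so
$$a=(n-2)b+2 .$$
The total number of vertices is thus $(n-1)b+2$. Hence $a$ and $b$ are the same for every facet. If there are $m$ facets, counting incidences between vertices and facets gives $ma=n(a+b)$, that is,
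$$(m-n)\,a=nb=a+2(b-1).$$

Suppose $b\ge2$. Then $m-n\ge2$, so $nb\ge2a$, which reads $(4-n)b\ge4$. This forces $n=3$ and $b\geq 4$. Then $a=b+2\ge6$ and $m=3+3b/(b+2)<6$.

The 4-manifold $F$ contains $a\ge6$ spherical edges, and each lies in one of the at most four other facets. So two of them lie in the same facet $F'\ne F$. The circle fixing $F'$ then acts on $F$ with two fixed components of dimension two. This contradicts Corollary 3 applied to $F$. ∎

## 5. Proof of the Theorem for $n\ge3$

If there is no vertex, then $\chi(M)=0$, and $n=3$ by Lemma 1. This is case (2).

Otherwise, Lemmas 4 and 5 show that $G$ is either an arc, or a star with $n$ legs centred at a vertex $q$. We raise $f$ along the ridges until it has just one critical orbit. Below, $\beta:[0,\infty)\to[0,1]$ denotes a smooth nonincreasing cutoff that equals $1$ near $0$. Its support is chosen sufficiently small at each use.

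*The arc.* Here $f$ induces a function on an interval, and this function increases inward at both ends. Choose a smooth $\phi\ge0$, supported in the interior, such that $f+\phi$ has a single critical point, which is a nondegenerate maximum.

*The star.* The eigenspace argument used for edges shows that $q$ is a nondegenerate local maximum. First add $K\beta(d_q^2)$ to $f$, where $d_q=d(q,\cdot)$ and $K$ is so large that $q$ becomes the strict global maximum. This creates no critical points, because near $q$ the function still decreases strictly along rays from $q$. The edges remain ridges, because their normal Hessians change by $K\beta'\operatorname{Hess}(d_q^2)\le0$.

On each leg, oriented towards $q$, the function $f$ now has positive derivative just inside both ends, and it has its strict maximum at $q$. So we can choose a smooth $\phi\ge0$, supported in the interiors of the legs, such that $f+\phi$ has positive derivative except at $q$.

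*Extension to $W$.* In both cases regard $\phi$ as an invariant function on $\Gamma\cap W$. Let $\pi_E$ be the nearest point projection to an edge $E$, and put
$$\tilde f=f+\sum_{E\not\subset F}\beta(r_E)\,\phi\circ\pi_E .$$
Choose the support of $\beta$ so small that the added terms have disjoint supports in the interior of $W$, each missing the other edges and lying in the range of (2).

Each added term is nonincreasing in $r_E$. So by (2) and Lemma 4, $\tilde f$ has no critical point off $\Gamma$. By the choice of $\phi$, it has exactly one critical orbit $O$ on $\Gamma$. Its Hessian is negative definite normal to $O$. In the arc case, this holds because the Hessian normal to the edge is unchanged and the mixed terms vanish by invariance.

Consequently $\nabla\tilde f$ points into a small tube $D$ around $O$, and its flow lines identify $W\setminus\operatorname{int}D$ with an equivariant collar of $\partial D$. Thus $W$ is equivariantly diffeomorphic to $D$. By (1), this determines $M$.

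- **The star.** Here $W=D^{2n}\subset\mathbb C^n$ with a linear action. The circle $C$ acts freely on $\partial W$, so after conjugating some coordinates it acts by scalar multiplication. Then (1) attaches the Hopf disc bundle to $D^{2n}$, giving $\mathbb{CP}^n$ with a linear action.
- **The arc.** Here $C$ acts simply transitively on $O$, as it does on the orbits near $F$ in the same edge. So $T=C\times H$, where $H$ is the isotropy group of $O$, and $W=S^1\times D^{2n-1}$ with $H$ acting linearly on the disc. Then (1) reads $M=(S^1\times D^{2n-1})\cup(D^2\times S^{2n-2})$. This is the unit sphere of the representation $\mathbb C\oplus\mathbb R^{2n-1}$. ∎

## 6. Proof of the Theorem for $n=2$

We use the following facts about a smooth effective $T^2$-action on a closed simply connected 4-manifold [OR]. The orbit space is a polygon with $t\ge2$ sides, which are the images of the edges. Label each side by the primitive vector of $\mathbb Z^2$, up to sign, that generates the circle fixing it. Adjacent labels form a basis of $\mathbb Z^2$, and the cyclic sequence of labels determines the manifold up to equivariant diffeomorphism.

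By Corollary 3, the labels of $M$ are pairwise distinct. We show by induction on $t$ that every cyclic sequence of distinct labels, in which adjacent labels form a basis, is realized by a manifold listed in (3). For $t=2$ it is realized by a linear action on $S^4$.

Let $t\ge3$. Let $\zeta$ be a label of greatest Euclidean length, with neighbours $\xi$ and $\eta$. Choose signs so that $\det(\xi,\zeta)=-\det(\eta,\zeta)$. Then $\xi+\eta$ is an integer multiple of $\zeta$. Since $\xi$ and $\eta$ are not parallel, $0<|\xi+\eta|<2|\zeta|$. So we may take $\zeta=\xi+\eta$. In particular $\xi,\eta$ is a basis. By induction, the sequence with $\zeta$ deleted is realized by a manifold $M'$ listed in (3).

At the vertex $x\in M'$ between $\xi$ and $\eta$, choose complex coordinates in which $\xi$ and $\eta$ generate the standard rotations of the two factors of $\mathbb C^2$. Then $\zeta$ generates scalar multiplication. Blowing up $x$ inserts an edge labelled $\zeta$, so it realizes the given sequence. This blow-up is an equivariant connected sum with a linear $\mathbb{CP}^2$, whose complex orientation is opposite to that of our coordinates. If $M'=S^4$, we are done.

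Otherwise, orient $M'$ by the complex orientations of its summands. The vertex $x$ lies in one summand, where it has affine coordinates that diagonalize the action. Their scalar circle is $\pm(\xi+\eta)$ or $\pm(\xi-\eta)$. This circle fixes the line at infinity of the summand, so it is a label of $M'$. It therefore differs from $\pm\zeta$, and must be $\pm(\xi-\eta)$.

So our complex structure at $x$ differs from the affine one by conjugating exactly one coordinate, and it is negatively oriented. The new summand thus has the same orientation as the old ones. This completes the proof of the Theorem. ∎

## 7. Complement: dimension four is exceptional

Kennard and Mouillé also left open whether any connected sum with at least two summands occurs in (3). The following example shows that one does, so Lemma 5 fails for $n=2$. It applies a first-order conformal deformation, in the spirit of [Be], to Totaro's biquotient [To].

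**Proposition 6.** *$\mathbb{CP}^2\#\mathbb{CP}^2$ has a metric with $\mathrm{Ric}_2>0$ that is invariant under an effective $T^2$-action.*

*Proof.* Let $(N,g_0)$ be the quotient of the product of unit spheres $S^3\times S^3\subset\mathbb C^2\times\mathbb C^2$ by the free torus action
$$(s,t)\cdot(z,w)=(sz_1,\ stz_2,\ tw_1,\ s^2tw_2).$$
Then $N$ is simply connected, has $b_2=2$, and carries an effective isometric action of $T^4/T^2$.

By O'Neill's formula, $\sec\ge0$, and every flat plane lifts to a horizontal plane spanned by unit vectors $(v_1,0)$ and $(0,v_2)$. The freely acting torus maps onto the coordinate torus of each factor. Hence each $v_i$ is orthogonal to the orbit of that coordinate torus. Where $z_1z_2w_1w_2\ne0$, this leaves at most one flat plane. So for orthonormal $x,y_1,y_2$, the sum $S=\sec(x,y_1)+\sec(x,y_2)$ can vanish only where $z_1z_2w_1w_2=0$.

Define invariant functions
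$$P=1-8|z_1z_2|^2,\qquad Q=1-8|w_1w_2|^2,\qquad h=2P+2Q-PQ .$$
Along the great circles in the directions $v_1$ and $v_2$, we have $P''=-16P$ and $Q''=-16Q$. So the trace of $\operatorname{Hess}h$ on a flat plane is $32\big((1-P)(1-Q)-1\big)$. This equals $-32$ where $z_1z_2w_1w_2=0$.

The curvature of a plane $\Pi$ in the metric $e^{2\varepsilon h}g_0$ is
$$e^{-2\varepsilon h}\big(\sec\Pi-\varepsilon\operatorname{tr}_\Pi\operatorname{Hess}h+O(\varepsilon^2)\big).$$
Thus $S\ge0$ at $\varepsilon=0$, and $\partial_\varepsilon S=64$ wherever $S=0$. By compactness, $S>0$ everywhere for small $\varepsilon>0$. Since $b_2=2$, the Theorem identifies $N$ with $\mathbb{CP}^2\#\mathbb{CP}^2$. ∎
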